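# A short proof that commutative automorphic loops of odd prime power order are nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedlička, Kinyon and Vojtěchovský proved that a commutative automorphic loop of odd prime power order is centrally nilpotent. We give a short proof from the definitions. It uses only elementary Sylow theory, and needs neither Bruck loops nor Glauberman's theorems about them.

## 1. Introduction

A loop is *automorphic* if all its inner mappings are automorphisms. We give a new proof of the main theorem of [7].

**Theorem.** *Let $p$ be an odd prime. Every commutative automorphic loop of order $p^n$ is centrally nilpotent.*

In [7] these loops are called finite commutative automorphic $p$-loops. That term can also be defined by requiring every element to have $p$-power order. For finite commutative automorphic loops the two definitions agree [6, Theorem 7.1], as recalled in [7].

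### Previous proofs

The question was posed in [6, Problem 8.2]. We know of three earlier solutions.

* Jedlička, Kinyon and Vojtěchovský [7] pass to the associated Bruck loop constructed in [6]. They show that the two loops have the same upper central series, through a chain of equational lemmas found with the help of Prover9. They then apply Glauberman's theorem that Bruck loops of odd prime power order are centrally nilpotent [4].
* Csörgő [3] used connected transversals to prove that the multiplication group is a $p$-group, which implies the theorem. See the account at the end of [7].
* Greer [5] simplified the argument of [7] and extended it to the larger class of Γ-loops; see also [8]. He first constructs an isomorphism between the categories of Γ-loops of odd order and Bruck loops of odd order. This requires the theorem that the left multiplication group of a Bruck loop of odd order has odd order. He then compares the centers and again applies Glauberman's nilpotency theorem.

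### What is new

The proof below replaces both main ingredients of [7] and [5] by short direct arguments about one normal subgroup $K$ of the multiplication group.

1. The comparison of centers becomes the observation that two central elements of $K$ agree at one point, and are therefore equal (Lemma 4).
2. The appeal to Glauberman's theorem becomes a Sylow argument showing that $K$ is a $p$-group (Lemma 5).

No second loop operation is constructed. No result about automorphic loops is assumed, not even power-associativity.

Several ingredients are borrowed. Lemmas 1 and 2 and the permutations $P_x$ come from [6], and our proof of Lemma 2 follows [8, §1.2]. Studying loops of odd order through an involutory automorphism of a group is Glauberman's idea [4]. Enlarging an invariant $p$-subgroup inside its normalizer is a standard device in group theory. The conclusion of Lemma 5 can also be deduced from deeper known results, such as the theorem that the displacement group of a connected rack of order $p^n$ is a $p$-group [1, Proposition 6.5]. We do not use these results.

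The proof is complete in Section 3. Section 4 shows that the same method also recovers the related results of [7], [3] and [5].

## 2. Notation

Maps act on the left. Let $Q$ be a commutative loop with identity $1$. Put $L_x(y)=xy$ and
$$G=\operatorname{Mlt}Q=\langle L_x : x\in Q\rangle,\qquad H=\operatorname{Inn}Q=\{h\in G : h(1)=1\}.$$
Thus $Q$ is automorphic when $H\le\operatorname{Aut}Q$.

Write $x^2=xx$, and let $x^{-1}$ be the unique element with $xx^{-1}=1$. The inversion map $J(x)=x^{-1}$ satisfies $J^2=\mathrm{id}$ and commutes with every automorphism of $Q$.

We use the following textbook facts [2]. The center $Z(Q)$ is the set of points fixed by $H$. It is an abelian group and a normal subloop, and $|Q|=|Z(Q)|\,|Q/Z(Q)|$. The loop $Q$ is *centrally nilpotent* if repeatedly factoring out the center leads to the trivial loop. Inner mappings of a quotient of $Q$ are induced by inner mappings of $Q$, so quotients of automorphic loops are automorphic.

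## 3. The proof

Throughout this section $Q$ is a commutative automorphic loop.

**Lemma 1.** *If $|Q|$ is odd, then $x\mapsto x^2$ is a bijection of $Q$.*

*Proof.* Fix $c\in Q$. By commutativity, the map sending $x$ to the solution $y$ of $xy=c$ is its own inverse. Since $|Q|$ is odd, it has a fixed point $x$, and then $x^2=c$. So squaring is surjective, hence bijective. ∎

**Lemma 2.** *$(uv)^{-1}=u^{-1}v^{-1}$ for all $u,v\in Q$.*

*Proof.* Put $x=uv$. Choose $y$ with $xy=u$, and then $w$ with $yw=x^{-1}$. The map $\varphi=L_u^{-1}L_xL_y$ fixes $1$, so it is an automorphism. It satisfies $u\,\varphi(t)=x(yt)$ for all $t$. Taking $t=x$, $t=y^{-1}$ and $t=w$ gives
$$\varphi(x)=x,\qquad \varphi(y^{-1})=v,\qquad \varphi(w)=u^{-1}.$$
Hence $x^{-1}=\varphi(x^{-1})=\varphi(y)\varphi(w)=v^{-1}u^{-1}$. ∎

For $g\in G$ put $\bar g=JgJ$. By Lemma 2, $\overline{L_x}=L_{x^{-1}}$. So $g\mapsto\bar g$ is an automorphism of $G$ whose square is the identity. It fixes each element of $H$, because $H\le\operatorname{Aut}Q$. Call a subgroup $S\le G$ *invariant* if $\bar S=S$.

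Define
$$P_x=L_x\,\overline{L_x}^{\,-1}=L_xL_{x^{-1}}^{-1},\qquad K=\langle P_x : x\in Q\rangle .$$
Directly from the definition,
$$P_x(x^{-1}y)=xy,\qquad P_x(1)=x^2,\qquad P_1=\mathrm{id},\qquad \overline{P_x}=P_x^{-1}. \tag{1}$$

**Lemma 3.** *For all $g\in G$ and $x\in Q$,*
$$gP_x\bar g^{-1}=P_{g(x)},\qquad\text{and in particular}\qquad g\bar g^{-1}=P_{g(1)}. \tag{2}$$
*The group $K$ and its center $Z(K)$ are invariant normal subgroups of $G$.*

*Proof.* Both $gL_x$ and $L_{g(x)}$ send $1$ to $g(x)$, so $gL_x=L_{g(x)}h$ for some $h\in H$. Since $\bar h=h$,
$$gP_x\bar g^{-1}=(gL_x)\,\overline{(gL_x)}^{\,-1}=L_{g(x)}\,h\,h^{-1}\,\overline{L_{g(x)}}^{\,-1}=P_{g(x)}.$$
It follows that $gP_xg^{-1}=P_{g(x)}P_{g(1)}^{-1}\in K$, so $K$ is normal. It is invariant by (1). Its characteristic subgroup $Z(K)$ inherits both properties. ∎

If squaring is bijective, then $K$ is transitive on $Q$, because $P_x(1)=x^2$. Since $z(k(y))=k(z(y))$ for $z\in Z(K)$ and $k\in K$, we then have:
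$$\text{two elements of } Z(K) \text{ that agree at one point are equal.} \tag{3}$$

**Lemma 4.** *Suppose that squaring is bijective. If $P_a\in Z(K)$, then $a\in Z(Q)$.*

*Proof.* Let $x\in Q$. By Lemma 3, $L_xP_aL_x^{-1}\in Z(K)$. By (1) and commutativity,
$$L_xP_aL_x^{-1}(xa^{-1})=x\,P_a(a^{-1})=xa=P_a(xa^{-1}).$$
So $L_xP_aL_x^{-1}=P_a$ by (3). Thus $P_a$ commutes with all of $G$. For $h\in H$ this gives
$$h(a)^2=h(a^2)=hP_a(1)=P_ah(1)=a^2,$$
and hence $h(a)=a$. ∎

**Lemma 5.** *If $|Q|=p^n$ with $p$ an odd prime, then $K$ is a $p$-group.*

*Proof.* *Step 1: each $P_x$ has $p$-power order.* Taking $g=P_x$ in (2) gives $P_xP_yP_x=P_{P_x(y)}$. Starting from $P_x^0=P_1$ and $P_x^1=P_x$, induction in steps of two shows that every power of $P_x$ has the form $P_y$.

Suppose that $P_y$ fixes a point, and write that point as $y^{-1}v$. Then $yv=y^{-1}v$ by (1), so $y=y^{-1}$. Thus $y^2=1$, so $y=1$ by Lemma 1, and $P_y=\mathrm{id}$. Therefore $\langle P_x\rangle$ acts on $Q$ with trivial stabilizers, and its order divides $p^n$.

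*Step 2: $G$ has an invariant Sylow $p$-subgroup.* Let $S$ be maximal among the invariant $p$-subgroups of $G$, and let $g$ be any $p$-element of $N_G(S)$. Then $\bar g$ also normalizes $S$, and hence so does $t=g\bar g^{-1}$.

By (2) and Step 1, $t$ is a $p$-element. Also $\bar t=t^{-1}$. So $S\langle t\rangle$ is an invariant $p$-group, and $t\in S$ by maximality. Now $\bar g=t^{-1}g\in S\langle g\rangle$. So $S\langle g\rangle$ is also an invariant $p$-group, and $g\in S$.

Thus $S$ contains every $p$-element of its normalizer. A proper subgroup of a finite $p$-group is properly contained in its normalizer in that group. Hence $S$ is a Sylow $p$-subgroup of $G$.

*Step 3: $K\le S$.* The indices $|G:S|$ and $|G:H|=p^n$ are coprime, so $G=SH$. Hence every $x\in Q$ equals $s(1)$ for some $s\in S$. By (2), $P_x=s\bar s^{-1}\in S$. ∎

**Proof of the Theorem.** We use induction on $|Q|$, and may assume $|Q|>1$. Squaring is bijective by Lemma 1, so $K$ is transitive and therefore nontrivial. By Lemma 5, $K$ is a $p$-group, so there is an element $z\ne\mathrm{id}$ in $Z(K)$.

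Put $a=z(1)$. Then $a\neq1$ by (3), and $P_a=z\bar z^{-1}\in Z(K)$ by Lemma 3. Lemma 4 gives $a\in Z(Q)$.

So $Q/Z(Q)$ is a commutative automorphic loop whose order is a smaller power of $p$. It is centrally nilpotent by induction, and hence so is $Q$. ∎

The hypothesis that $p$ is odd enters only through Lemma 1. It cannot be dropped, since there is a commutative automorphic loop of order $8$ with trivial center [7].

## 4. Related results

Nothing in this section is needed for the Theorem.

### 4.1. The upper central series of the associated Bruck loop

Let $Q$ be a commutative automorphic loop, possibly infinite, in which squaring is bijective. Its associated Bruck loop [6, Lemma 3.5] has the operation $x\circ y=(P_x(y^2))^{1/2}$. Theorem 1.2 of [7] states that *$(Q,\cdot)$ and $(Q,\circ)$ have the same upper central series.*

*Proof.* The squaring map conjugates the left translations of $(Q,\circ)$ to the maps $P_x$. So if $a\in Z(Q,\circ)$, then $P_a\in Z(K)$, and $a\in Z(Q)$ by Lemma 4.

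Conversely, let $a\in Z(Q)$. Then $L_a$ is central in $G$, and we have $P_{ax}=L_a^2P_x$ and $(ay)^2=L_a^2(y^2)$. Hence
$$(ax)\circ y=a(x\circ y)=x\circ(ay).$$
Setting $x=1$ or $y=1$ shows that $a\circ t=at=t\circ a$ for all $t$. The displayed equations then say that $a\in Z(Q,\circ)$.

So the two loops have the same center $C$, with the same cosets. As the fixed set of a group of automorphisms, $C$ is closed under square roots. If $x^2=cy^2$ with $c\in C$, then $x=c^{1/2}y$, so squaring is bijective in $Q/C$. The projection onto $Q/C$ therefore preserves $\circ$, and the Bruck loop associated with $Q/C$ is $(Q,\circ)/C$. Induction along the series finishes the proof. ∎

### 4.2. Csörgő's theorem

*Under the hypotheses of the Theorem, $\operatorname{Mlt}Q$ is a $p$-group* [3]. This follows from the Theorem by a standard argument.

*Proof.* Let $|Q|>1$ and $C=Z(Q)$, so that $|C|>1$. By induction, $\operatorname{Mlt}(Q/C)$ is a $p$-group. Let $g$ lie in the kernel of the natural map $G\to\operatorname{Mlt}(Q/C)$, and let $x\in Q$. Then $g(x)=cx$ for some $c\in C$. Since $g$ commutes with $L_c$, we get $g^{|C|}(x)=c^{|C|}x=x$. So the kernel is a $p$-group as well. ∎

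### 4.3. Greer's theorem

A *Γ-loop* is a commutative loop satisfying
$$(xy)^{-1}=x^{-1}y^{-1},\qquad L_xL_{x^{-1}}=L_{x^{-1}}L_x,\qquad P_xP_yP_x=P_{P_x(y)}.$$
*Every Γ-loop of order $p^n$, with $p$ an odd prime, is centrally nilpotent* [5].

*Proof.* Assume $|Q|>1$. Lemma 1, (1) and (3) hold as before. The last axiom is (2) for the generators of $K$, so (2) holds for all $g\in K$. The proof of Lemma 5, with $K$ and $K\cap H$ in place of $G$ and $H$, shows that $K$ is a $p$-group.

By (1), the permutation $\theta_{x,y}=P_xP_yJ$ fixes $xy$. It has no other fixed point. Indeed, its $|K|$-th power is an involution in the group $K\langle J\rangle$ of order $2|K|$. This involution is conjugate to $J$ by Sylow's theorem, and $J$ fixes only $1$.

Take $z\ne\mathrm{id}$ in $Z(K)$. Since $\bar z\in Z(K)$, (2) gives
$$\theta_{z(x),y}=zP_x\bar z^{-1}P_yJ=z\,\theta_{x,y}\,z^{-1}.$$
Comparing fixed points gives $z(x)y=z(xy)$. So $z$ commutes with every $L_y$, and hence $H$ fixes $z(1)$. Thus $1\ne z(1)\in Z(Q)$. Quotients of Γ-loops are Γ-loops, so induction applies. ∎
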